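\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}

\title[Closed leaves and diffeomorphism groups]{Closed leaves and the homology of diffeomorphism groups with marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Abelianisations of the groups of smooth and of area-preserving diffeomorphisms of a surface with marked points in every genus. This extends a theorem of Bowden and answers his question about the symplectic case. In degree one the germs at the marked points contribute only through their linear parts. We prove that in degree two no finite jet suffices: there is a continuum of independent classes, carried by the holonomy of a closed leaf, that vanish on every jet group. The same holds for the groups of analytic, smooth and formal germs in every dimension.
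\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the homology of the discrete group $\Diff^+(\Sigma_{h,k})$ of diffeomorphisms of a genus $h$ surface that preserve a set of $k$ marked points. This group classifies flat surface bundles with distinguished closed leaves. We first determine its homology in degree one, and then ask whether the pattern found there persists in higher degrees.

Bowden showed that closed leaves of flat surface bundles can have non-trivial normal bundles, and that $H_1(\Diff^+(\Sigma_{h,k}))=\R^+\times\Z_2$ for $h\geq3$ and $k\geq2$ (\cite{Bow}, Theorem 1.1). He also treated $k=1$ in this range and completed, for the plane, a proof of Fukui \cite{Fuk}. For area-preserving diffeomorphisms he left the computation as an open question (\cite{Bow}, Section 4). Our first result covers both groups without restriction on the genus. Here $\Gamma_{h,k}$ is the mapping class group.

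\begin{thm}\label{A}
Let $h\geq0$ and $k\geq1$. Then $H_1(\Diff^+(\Sigma_{h,k}))\cong\R^+\times H_1(\Gamma_{h,k})$, and
\[H_1(\Symp(\Sigma_{h,k}))\cong\begin{cases}H_1(\Gamma_{h,k})&\text{if }h\geq1,\\ \R\times H_1(\Gamma_{0,k})&\text{if }h=0,\ k\geq2,\\ \R/\Z&\text{if }h=0,\ k=1.\end{cases}\]
\end{thm}

\noindent The groups $H_1(\Gamma_{h,k})$ are classical (cf.\ \cite{Kor}). For $h=1$, $h=2$ and $h\geq3$ they are $\Z_{12}$, $\Z_{10}$ and $0$ respectively, with an extra factor $\Z_2$ if $k\geq2$. For $h=0$ and $k\geq2$ the group is cyclic of order $(k-1)\gcd(2,k)$.

The reason behind Theorem \ref{A} is that in degree one the group of germs at a point has the homology of the linear group. It is natural to hope that this is so in all degrees, so that the holonomy of a closed leaf is always cobordant to its linearisation. The corresponding statement is true for the groups $J_r$ of $r$-jets. In one variable this is due to Dror Farjoun, Jekel and Suciu \cite{DJS} in degree two and to Dartnell \cite{Dar} in general. Our main result is that for diffeomorphisms it already fails in degree two, even if the linear part is replaced by all finite jets.

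\begin{thm}\label{B}
Let $h\geq0$. Suppose that $d=2$ and $k\geq1$, or that $d\geq2$ and $k\geq2$. Then the kernel of the natural map
\[H_d(\Diff^+(\Sigma_{h,k}))\to H_d(\Diff^+(\Sigma_h))\times H_d(\Gamma_{h,k})\times\prod_{r\geq1}H_d(J_r\wr S_k)\]
contains a free Abelian group of rank $2^{\aleph_0}$.
\end{thm}

\noindent Thus in every fibre genus there is a flat bundle over a surface, with a section that is a leaf, such that the flat bundle bounds and every finite jet of the holonomy of the leaf bounds. Yet no multiple of it bounds a flat bundle over which the leaf extends as a horizontal section. The source of these classes is local, and is present in all dimensions.

\begin{thm}\label{C}
Let $n\geq1$ and let $G$ be the group of analytic, smooth or formal diffeomorphism germs of $(\R^n,0)$. Then $H_2(G)$ contains $2^{\aleph_0}$ linearly independent classes, each represented by a surface of genus two, that vanish in $H_2(J_r)$ for every $r$. In particular, $H_2(G)\to H_2(GL(n,\R))$ is not injective.
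\end{thm}

Unexpectedly large second homology groups of inverse limits were found by Bousfield \cite{Bou} and by Ivanov and Mikhailov \cite{IM} for completions of free groups. Our argument is closer in spirit to Mumford's theorem on zero-cycles \cite{Mum}. A generic cycle can be deformed in almost all directions, and so can any chain that it bounds. To turn this into a contradiction by Poincar\'e duality one would like an invariant bilinear form on formal vector fields. The following asymptotic self-duality serves as a substitute.

\begin{thm}\label{D}
Let $P$ be a matrix over the integral group ring of the group of formal diffeomorphisms of $(\R^n,0)$. Let $E_N$ be the space of formal vector fields modulo terms of degree at least $N$. Then the ranks of $P$ in the representation $E_N$ and in its dual differ by $o(\dim E_N)$ as $N\to\infty$.
\end{thm}

\noindent The proof is $p$-adic. The idea of estimating such ranks by means of Iwasawa algebras and completed rings of differential operators is taken from Fu \cite{Fu} and from Guerrero S\'anchez and Souza \cite{GS}, who study representations of algebraic groups and build on work of Ardakov and Wadsley \cite{AW}.

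We do not compute the second homology completely. Nor do we decide what happens in degrees $d\geq3$ for germs or for a single marked point.

\subsection*{Outline of paper:}
Section \ref{sec:ab} contains the proof of Theorem \ref{A}. In Section \ref{sec:classes} we deduce Theorems \ref{B} and \ref{C} from Theorem \ref{D}, which is then proved in Sections \ref{sec:ranks} and \ref{sec:twist}. Three lemmas on Noetherian rings and $p$-adic measures are collected in Appendix \ref{app}.

\subsection*{Notation and Conventions:}
The surface $\Sigma_h$ is closed and oriented, marked points may be permuted, and smooth means $C^\infty$. Group homology is always that of the discrete group, with integral coefficients unless others are indicated. We put $[a,b]=aba^{-1}b^{-1}$ and write $\lambda$ for the homothety $x\mapsto2x$.

The group $\hG_n$ of formal diffeomorphisms of $(\R^n,0)$ acts on power series by $gu=u\circ g^{-1}$, and on formal vector fields, viewed as derivations, by conjugation. The maximal ideal of the power series ring is $\m$. If a ring acts on a finite-dimensional space $V$ and $P$ is a matrix over this ring, then $\rk(P,V)$ is the rank of the resulting linear map divided by $\dim V$. Noetherian means left and right Noetherian.

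\section{Abelianisation in arbitrary genus}\label{sec:ab}
We treat the smooth and the symplectic case together. Let $\G$ be the group of orientation-preserving, respectively area-preserving, smooth germs of $(\R^2,0)$, and let $\G^1$ be the subgroup of germs with trivial linear part. The smooth case of the next lemma is in \cite{Bow}. The symplectic case follows the pattern of the computation for contact germs in \cite{BLW1}.

\begin{lem}\label{germs}
Every $\phi\in\G^1$ is a product of commutators of elements of $\G^1$ with linear elements of $\G$.
\end{lem}
\begin{proof}
In the smooth case Sternberg's theorem \cite{Ste1} gives $\psi\in\G^1$ with $\phi\lambda=\psi\lambda\psi^{-1}$, so that $\phi=[\psi,\lambda]$.

In the symplectic case let $B_1=\mathrm{diag}(2,\frac12)$, and let $B_2$ be its conjugate by the rotation through $\pi/4$. Let $V_m$ be the space of homogeneous polynomials of degree $m\geq3$. An element of $V_m$ fixed by $B_1$ is a multiple of a power of $xy$, and one fixed by $B_2$ is a multiple of a power of $x^2-y^2$. So there are no non-zero common invariants. As $V_m$ is self-dual under $SL(2,\R)$, it follows that
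\[V_m=(B_1-1)V_m+(B_2-1)V_m.\]
Filter the formal area-preserving maps with trivial linear part by their order of tangency to the identity. This is a central series, whose quotients are identified with the $V_m$ by taking Hamiltonians. We may therefore solve $\phi=[B_1,u_1][B_2,u_2]$ formally, one degree at a time. By Borel's lemma, applied to generating functions, the $u_i$ are Taylor series of elements of $\G^1$.

It remains to treat a germ $\phi$ that is infinitely tangent to the identity. Two smooth symplectic germs with the same Taylor series and hyperbolic linear part are conjugate by a smooth symplectic germ (\cite{Ste2}, \cite{BLW2}). Hence $\phi B_1=vB_1v^{-1}$. The linear part of $v$ commutes with $B_1$, so we may take $v\in\G^1$, and $\phi=[v,B_1]$.
\end{proof}

Let $G$ be $\Diff^+(\Sigma_{h,k})$ or $\Symp(\Sigma_{h,k})$. By Moser's argument these groups are weakly homotopy equivalent, so in both cases $G/G_0=\Gamma_{h,k}$, where $G_0$ is the identity component. Let $\Sigma^\circ$ be the complement of the marked points, and let $G_c$ be the identity component of the group of elements with compact support in $\Sigma^\circ$. It is simply connected \cite{ES}. Finally, let $\widetilde\G$ be the semidirect product of $\G^1$ with the universal cover of $GL^+(2,\R)$, respectively $SL(2,\R)$. Taking germs gives an exact sequence
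\begin{equation}\label{seq}
1\to G_c\to\widetilde{G_0}\to\widetilde\G^{\,k}\to1,
\end{equation}
where $\widetilde{G_0}$ is the universal cover. Indeed, $\phi\in\G^1$ is joined to the identity by the path $t^{-1}\phi(tx)$, and a path of germs is realised by cutting off its vector field or Hamiltonian. This gives surjectivity. Exactness in the middle is the standard fact that the derivative at the marked points is a fibration whose fibre is weakly equivalent to the subgroup of maps that are the identity near these points.

The universal cover of $SL(2,\R)$ is perfect. So by Lemma \ref{germs} the group $\widetilde\G$ is perfect in the symplectic case, while in the smooth case the Jacobian gives $H_1(\widetilde\G)=\R^+$.

\begin{proof}[Proof of Theorem \ref{A}]
We use the exact sequence
\begin{equation}\label{five}
H_2(\Gamma_{h,k})\to H_1(G_0)_G\to H_1(G)\to H_1(\Gamma_{h,k})\to0.
\end{equation}
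In the smooth case $G_c$ is perfect \cite{Thu}. By (\ref{seq}) the Jacobians identify $H_1(\widetilde{G_0})$, and hence $H_1(G_0)$, with $(\R^+)^k$. The coinvariants are $\R^+$. The product of the Jacobians at the marked points, taken with respect to an area form, is a homomorphism on all of $G$, and it splits off this factor.

In the symplectic case (\ref{seq}) shows that $H_1(G_c)\to H_1(\widetilde{G_0})$ is onto. The flux maps $G_c$ onto $H^1_c(\Sigma^\circ,\R)$. Its kernel, the Hamiltonian group, has Abelianisation $\R$ by means of the Calabi homomorphism \cite{Ban}. Now $H^1_c(\Sigma^\circ,\R)$ is an extension of $H^1(\Sigma_h,\R)$ by $\R^k/\R$, and both have trivial $G$-coinvariants. Thus $H_1(\widetilde{G_0})_G$ is a quotient of the Calabi group $\R$. For $\phi,\psi\in G_c$ the Calabi invariant of $[\phi,\psi]$ is a fixed non-zero multiple of the cup product of the fluxes (cf.\ \cite{KM}, Proposition 19). If $h\geq1$ it takes all real values, so $H_1(G_0)_G=0$ and we are done.

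Let $h=0$. An isotopy in $G_0$ is generated by a Hamiltonian $F_t$ of mean zero, and we put $\mathcal A=\sum_z\int_0^1F_t(z)\,dt$, summed over the marked points. This is the sum of the actions of the constant orbits, and is a $G$-invariant homomorphism on $\widetilde{G_0}$. On the Hamiltonian group of $\Sigma^\circ$ it is a non-zero multiple of the Calabi homomorphism. Hence $H_1(\widetilde{G_0})_G=\R$ and $H_1(G_0)_G=\R/\mathcal A(\pi_1G_0)$. The group $\pi_1G_0$ is trivial for $k\geq3$, and otherwise it is generated by a full rotation, with the marked points at the poles. The Hamiltonian of the rotation is the height function, so its $\mathcal A$-value is non-zero for $k=1$ and zero for $k=2$. Since $\Gamma_{0,1}$ is trivial, this settles $k=1$.

For $k\geq2$ we have $H_2(\Gamma_{0,k},\Q)=0$. Indeed, $\Gamma_{0,k}$ contains with finite index the quotient of the braid group on $k-1$ strands by the full twist, and braid groups have no rational homology above degree one \cite{Arn}. So $\R$ injects into $H_1(G)$ in (\ref{five}), and it splits off because it is divisible.
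\end{proof}

\section{Classes that vanish on all jet groups}\label{sec:classes}
Let $f,g$ be analytic germs of $(\R^n,0)$ with trivial linear part. By Poincar\'e's linearisation theorem there is an analytic germ $\psi$ with trivial linear part such that $[f,g]^{-1}\lambda=\psi\lambda\psi^{-1}$, that is
\[[f,g]\,[\psi,\lambda]=1.\]
This is a representation of $\pi=\pi_1(\Sigma_2)$. We denote the image of the fundamental class by $\zeta(f,g)$.

\begin{lem}\label{jets}
The class $\zeta(f,g)$ vanishes in $H_2(J_r)$ for all $r$.
\end{lem}
\begin{proof}
Let $U\subset J_r$ be the subgroup of jets with trivial linear part. It has a finite central series whose quotients are real vector spaces on which $\lambda$ acts by scalars $2^{-j}$ with $j>0$. The homology of a vector space is its exterior algebra over $\Q$ in positive degrees. So by the Hochschild--Serre spectral sequence, $H_q(U)$ has for $q>0$ a finite filtration whose quotients are rational vector spaces on which $\lambda$ acts by such scalars. Thus $\lambda-1$ is invertible on $H_q(U)$, and the Wang sequence gives $H_2(U\rtimes\langle\lambda\rangle)=0$.
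\end{proof}

\begin{prop}\label{generic}
Suppose that the Taylor coefficients of degree at least two of $f_1,g_1,\dots,f_m,g_m$ are jointly algebraically independent over $\Q$. Then the classes $\zeta(f_j,g_j)$ are linearly independent in $H_2(\hG_n)$.
\end{prop}
\begin{proof}
Suppose that $\sum_j n_j\zeta(f_j,g_j)=0$. After discarding some pairs we may assume that all $n_j$ are non-zero. Homology commutes with direct limits. Hence there are a finitely presented group $\Pi$, a homomorphism $\Pi\to\hG_n$, and lifts $\iota_j\colon\pi\to\Pi$ of our representations such that $\sum n_j\iota_{j*}[\Sigma_2]=0$ in $H_2(\Pi)$. For a finite-dimensional real representation $V$ of $\hG_n$ let
\[I(V)=\mathrm{im}\Big(H^1(\Pi,V)\to\bigoplus_jH^1(\pi,\iota_j^*V)\Big).\]
Put $d_N=\dim E_N$. We derive three incompatible estimates.

By Poincar\'e duality, $\sum n_j\langle u_j\cup v_j,[\Sigma_2]\rangle$ is a perfect pairing between the direct sums for $V$ and for $V^*$. By the choice of $\Pi$, the subspaces $I(V)$ and $I(V^*)$ are orthogonal. The homothety $\lambda$ is diagonalisable on $E_N$ and fixes only the linear vector fields. So $H^0(\pi,\iota_j^*E_N)$ and $H^2(\pi,\iota_j^*E_N)$ have dimension at most $n^2$. Since $\chi(\Sigma_2)=-2$, we obtain
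\begin{equation}\label{e1}
\dim I(E_N)+\dim I(E_N^*)\leq2m\,d_N+O(1).
\end{equation}

Next let $\delta$ be a derivation of the field $\R$, acting on power series coefficientwise. For $\gamma\in\hG_n$ the operator
\[\kappa_\delta(\gamma)=\gamma\delta\gamma^{-1}-\delta\]
is a continuous $\R$-linear derivation, that is, a formal vector field. Clearly $\kappa_\delta$ is a $1$-cocycle on $\hG_n$, and it depends linearly on $\delta$. If $\gamma_i$ are the components of $\gamma$, then the components of $\kappa_\delta(\gamma)$ are $(\delta\gamma_i)\circ\gamma^{-1}$. A derivation may be prescribed freely on an algebraically independent set. Thus the $2m$ vector fields $\kappa_\delta(f_j),\kappa_\delta(g_j)$ are arbitrary subject to vanishing to second order, and the restrictions of the $\kappa_\delta$ form a subspace of $\bigoplus_jZ^1(\pi,\iota_j^*E_N)$ of dimension at least $2m\,d_N-O(1)$. Since $\kappa_\delta(\lambda)=0$, a coboundary in this subspace comes from vectors fixed by $\lambda$. Such coboundaries form a space of dimension at most $mn^2$, so
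\begin{equation}\label{e2}
\dim I(E_N)\geq2m\,d_N-O(1).
\end{equation}

Finally, identify cocycles with their values on generators. By Fox calculus there are matrices $P,Q,D$ over $\Z\Pi$, independent of $V$, such that $Z^1(\Pi,V)=\ker P$, restriction to the $m$ copies of $\pi$ is given by $Q$, and the coboundaries for these copies form the image of $D$. Then
\[\frac{\dim I(V)}{\dim V}=\rk\Big(\begin{pmatrix}P&0\\Q&D\end{pmatrix},V\Big)-\rk(P,V)-\rk(D,V).\]
Theorem \ref{D} gives $\dim I(E_N)-\dim I(E_N^*)=o(d_N)$, which contradicts (\ref{e1}) and (\ref{e2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose a transcendence basis of $\R$ inside $(-1,1)$ and divide it into $2^{\aleph_0}$ countably infinite sets. Each set supplies the coefficients of a pair of convergent series $f,g$. The classes $\zeta(f,g)$ are defined in the analytic group. By Proposition \ref{generic} they are independent in the formal group, and hence in all three groups. Now apply Lemma \ref{jets}.
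\end{proof}

To pass from germs to bundles we use perfectness, as in Section 2 of \cite{Bow}.

\begin{proof}[Proof of Theorem \ref{B}]
Choose disjoint small discs $U_i$ about the marked points $z_i$. Let $\mathcal D$ be the identity component of the group of diffeomorphisms that are supported in $U_1$ and fix $z_1$. As in (\ref{seq}), its universal cover maps onto $\widetilde\G$ with perfect kernel, so the induced map on $H_2$ is onto. Our representations take values in $\G^1\rtimes\langle\lambda\rangle\subset\widetilde\G$. Hence each of the independent classes $\zeta$ above lifts to some $w\in H_2(\mathcal D)$.

Let $w'$ be the conjugate of $w$ by an element of $\Diff^+(\Sigma_h)$ that is the identity on the other discs $U_i$ and carries $U_1$ to a disc without marked points. Then $w-w'\in H_2(\Diff^+(\Sigma_{h,k}))$ vanishes in $H_2(\Diff^+(\Sigma_h))$, since conjugation acts trivially there. It vanishes in $H_2(\Gamma_{h,k})$ since $\mathcal D$ is connected, and on the jet groups by Lemma \ref{jets}.

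If $d>2$ and $k\geq2$, take a flow supported in $U_2$ whose germs at $z_2$ are the homotheties $e^t$. Choose a non-zero class $y\in H_{d-2}(\R)=\bigwedge^{d-2}_\Q\R$. The flow commutes with $\mathcal D$ and with its conjugate, so $(w-w')\times y$ is defined. It lies in the kernel for the same reasons. The image $\bar y$ of $y$ in $H_{d-2}(\hG_2,\Q)$ is non-zero, as the Jacobian shows.

To detect these classes, map to $H_*(\hG_2\wr S_k,\Q)$, which is the $k$-th graded symmetric power of $H_*(\hG_2,\Q)$. If $e$ generates $H_0$, the images are $\zeta e^{k-1}$ and $\zeta\bar ye^{k-2}$ respectively. In a free graded-commutative algebra, a non-zero linear combination of generators of even degree is not a zero divisor. So the images are linearly independent as $\zeta$ varies.
\end{proof}

\section{Ranks of operators on jet spaces}\label{sec:ranks}
We shall compute limits of ranks inside skew fields. For a sequence of finite-dimensional spaces $V_N$, let $\mathcal U$ be the quotient of $\prod\mathrm{End}(V_N)$ by the ideal of sequences of rank $o(\dim V_N)$. A sequence of corank $o(\dim V_N)$ is a unit of $\mathcal U$. For a matrix $P$ over $\mathcal U$, the numbers $\rk(P,V_N)$ are defined up to $o(1)$.

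\begin{lem}\label{unique}
Let $R\to\mathcal U$ be a unital homomorphism with $R$ simple Artinian, and let $P$ be a matrix over $R$. Then $\rk(P,V_N)$ has a limit that depends only on $R$ and $P$. If $R$ is a skew field, the limit is $\rank_RP$.
\end{lem}
\begin{proof}
Write $R=M_e(R')$ with $R'$ a skew field. Multiplying $P$ by invertible matrices changes $\rk(P,V_N)$ by $o(1)$. In this way $P$ can be made diagonal, with entries that are sums of diagonal matrix units. These $e$ units are conjugate orthogonal idempotents with sum $1$, so each has limiting rank $1/e$.
\end{proof}

Fix a prime $p\geq5$. Let $K=\overline\Q_p$, with residue field $\F=\overline\F_p$, and choose compatible powers $p^t\in K$ for $t\in\Q$. Put $A=K[[x_1,\dots,x_n]]$, $A_N=A/\m^N$ and $\xi_i=p^{1/2}\partial_i$. Let $W$ be the completed Weyl algebra of all series
\[\sum a_{\alpha\beta}\,x^\alpha\xi^\beta\]
whose coefficients tend to zero and lie in some finite extension of $\Q_p$. It carries the maximum norm. Since $[\xi_i,x_j]=p^{1/2}\delta_{ij}$, its unit ball reduces to the commutative polynomial ring $\F[x,\xi]$. If $a\in W$ has norm $|p^t|$, let $\ini(a)$ be the reduction of $p^{-t}a$. Then $\ini(ab)=\ini(a)\ini(b)$.

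Let $T_m\subset W$ consist of the series in which $|\alpha|-|\beta|=m$ throughout, and put
\[T=\prod_{m\geq0}T_m.\]
This ring acts faithfully on $A$, with $T_m$ raising degrees by $m$, and it contains $A$ as the multiplication operators. We extend $\ini$ to $T\setminus\{0\}$ by applying it to the lowest non-zero component. It remains multiplicative, so $T$ is a domain.

We also need a version $T^{(2)}$ in two sets of $n$ variables $x',x''$. It is defined in the same way, but using only exponents with $|\alpha'|\geq|\beta'|$ and $|\alpha''|\geq|\beta''|$. It contains two commuting copies of $T$ and acts on $A_N\otimes A_M$.

\begin{prop}\label{T}
The domain $T$ is Noetherian, and so has a skew field of fractions $\mathcal E$. For every matrix $P$ over $T$,
\[\lim_{N\to\infty}\rk(P,A_N)=\rank_{\mathcal E}P.\]
The same holds for $T^{(2)}$ acting on $A_N\otimes A_M$, as $\min(N,M)\to\infty$.
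\end{prop}
\begin{proof}
The reduction of $\bigoplus T_m$ is the algebra over $\F$ of the semigroup of permitted exponents, which is finitely generated by Gordan's lemma. So $\bigoplus T_m$ is Noetherian by Lemma \ref{noeth}. Hence so is the complete filtered ring $T$, and likewise $T^{(2)}$.

Let $V$ be $A_N$ or $A_N\otimes A_M$. By Lemma \ref{unique} it suffices to show that $\rk(a,V)\to1$ for $a\neq0$. The lowest part of a vector killed by $a$ is killed by the lowest component of $a$. We may therefore assume that $a$ is homogeneous, so that it lies in the completed Weyl algebra.

Let $B$ be the set of exponents of the monomials that survive in $V$, let $V'$ be the span of these monomials, and put $d=|B|$. An element $b$ of the completed Weyl algebra gives a map $\tau(b)\colon V'\to V$. The maps $\tau(x^\alpha\xi^\beta)$ with $\alpha,\beta\in B$ are linearly independent, as one sees by applying a relation to $x^\beta$ with $\beta$ minimal. All other monomials give zero.

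Let $(\alpha_0,\beta_0)$ be the lexicographically leading exponent of $\ini(a)$. Then $\ini(ax^\alpha\xi^\beta)$ has leading exponent $(\alpha+\alpha_0,\beta+\beta_0)$. This lies in $B\times B$ for $(1-o(1))d^2$ pairs $(\alpha,\beta)$. For these pairs the leading exponents are distinct and survive truncation, so the maps $\tau(ax^\alpha\xi^\beta)$ are linearly independent. They all take values in $aV$. Thus $d\cdot\dim aV\geq(1-o(1))d^2$.
\end{proof}

\section{Twisting and duality}\label{sec:twist}
Let $\Delta$ be a finitely generated group of formal diffeomorphisms over $K$ whose linear parts lie in $GL(n,\Z_p)$ and are congruent to $1$ modulo $p$. The coefficients of its $r$-jets lie in a finite extension of $\Q_p$, and they become integral after conjugation by a homothety. So the closure $\bD_r$ of the group of $r$-jets is a compact $p$-adic Lie group. The profinite group $\bD=\varprojlim\bD_r$ acts on $A$.

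Write $gx=(gx_1,\dots,gx_n)$. Taylor's formula reads
\begin{equation}\label{taylor}
g=\sum_\beta\frac{(gx-x)^\beta}{\beta!}\,\partial^\beta.
\end{equation}
If $g$ has trivial linear part, each homogeneous component of this sum is finite. If $g$ is linear and congruent to $1$ modulo $p$, the term indexed by $\beta$ has norm at most $|p|^{|\beta|/4}$, because $1-\frac12-\frac1{p-1}\geq\frac14$. Every element of $\bD$ is a product of one element of each kind. Hence $\bD\subset T$, and the component of $g$ in $T_m$ depends continuously on the $(m+1)$-jet of $g$.

A \emph{measure} on a profinite set will mean a bounded, finitely additive function on its open and closed subsets. Unless we say otherwise, each measure and each continuous function takes its values in some finite extension of $\Q_p$. A measure $\mu$ on $\bD$ defines an element $[\mu]=\int g\,d\mu(g)$ of $T$.

\subsection*{A ring that admits twisting:}
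Fix $r\geq1$. Give the monomial $b=x^\alpha\partial^\beta$, and also the commutative monomial $x^\alpha\eta^\beta$, the \emph{weight}
\[w(b)=|\alpha|-(r+\tfrac12)|\beta|.\]
For $w\in\frac12\Z_{\geq0}$ let $S^w$ be the set of operators of the form
\begin{equation}\label{sum}
a=\sum_{w(b)\geq w}b\,[\mu_b],
\end{equation}
where the $\mu_b$ are measures on $\bD$, only finitely many of which are non-zero in each weight. Since $|\alpha|-|\beta|\geq w(b)$, the sum converges in $T$ and has no components of degree less than $w$. We put $S=S^0$. It contains both $A$ and $\bD$.

\begin{lem}\label{S}
The set $S$ is a Noetherian subring of $T$.
\end{lem}
\begin{proof}
Each use of the relation $[\partial_i,x_i]=1$ in reordering a product raises the weight by $r-\frac12$. It follows that for $g\in\bD$
\begin{equation}\label{comm}
g\,b=\sum_{b'}f_{bb'}(g)\,b'g,\qquad\text{and so}\qquad[\mu]\,b=\sum_{b'}b'\,[f_{bb'}\mu].
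\end{equation}
Here the $f_{bb'}$ are continuous, $w(b')\geq w(b)$, and there are finitely many terms of each weight. The terms of weight $w(b)$ describe the action of the linear part of $g$ on $x^\alpha\eta^\beta$. Also $[\mu][\mu']$ is given by convolution. Hence $S^wS^{w'}\subset S^{w+w'}$, and $S$ is a filtered ring. The filtration is separated. It is complete, because in a series of terms of weights tending to infinity each $b$ occurs only finitely often. It therefore suffices to show that the associated graded ring is Noetherian.

Choose a continuous section $t$ of the map $g\mapsto\bar g$ from $\bD$ to $\bD_r$. The element $g\,t(\bar g)^{-1}$ has trivial $r$-jet. By (\ref{taylor}) it equals $1$ plus terms of positive weight, finitely many of each weight, with coefficients continuous in $g$. So the class of $[\mu]$ modulo $S^{1/2}$ depends only on the push-forward of $\mu$ to $\bD_r$.

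Let $C$ be the $\Z_p$-span of the monomials $x^\alpha\eta^\beta$ of non-negative weight, on which $\bD_r$ acts through linear parts. We have shown that the graded ring of $S$ is a quotient of $K\otimes R$, where
\[R=C\otimes\Z_p[[\bD_r]],\qquad\nu\cdot c=\int g(c)\otimes g\ d\nu(g).\]
Grade $R$ by $|\alpha|+|\beta|$, so that each component is torsion-free and $p$-adically complete. The linear parts are trivial modulo $p$. Thus $\F\otimes R$ is generated over $\F\otimes\F_p[[\bD_r]]$ by finitely many central elements, and it is Noetherian by Lemma \ref{lazard} and the Hilbert basis theorem. Lemma \ref{noeth} completes the proof.
\end{proof}

\begin{lem}\label{mult}
Let $f$ be a continuous function on $\bD_r$. Then $f\cdot a=\sum b\,[f\mu_b]$ depends only on $a\in S$, and not on its expression (\ref{sum}).
\end{lem}
\begin{proof}
We let operators act on $A[[\eta]]$ coefficientwise. For $g\in\bD$ let $q$ be the truncation of $gx$ after degree $r$. This identifies $\bD_r$ with a compact set of polynomial maps. All terms of $e^{\langle gx-q,\eta\rangle}$ have non-negative weight. By the product rule,
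\[b\,g\,e^{\langle x,\eta\rangle}=\sum_{\alpha,\beta}c_{b\alpha\beta}(g)\,x^\alpha\eta^\beta\,e^{\langle q,\eta\rangle},\]
where the $c_{b\alpha\beta}$ are continuous and only weights at least $w(b)$ occur. Hence
\[a\,e^{\langle x,\eta\rangle}=\sum_{\alpha,\beta}x^\alpha\eta^\beta\int e^{\langle q,\eta\rangle}\,d\nu_{\alpha\beta}(q),\]
where $\nu_{\alpha\beta}$ is the push-forward to $\bD_r$ of the finite sum $\sum_bc_{b\alpha\beta}\mu_b$. If $a=0$, then all $\nu_{\alpha\beta}$ vanish by Lemma \ref{indep}. Replacing $\mu_b$ by $f\mu_b$ replaces $\nu_{\alpha\beta}$ by $f\nu_{\alpha\beta}$. So $\sum b\,[f\mu_b]$ kills $e^{\langle x,\eta\rangle}$. It therefore kills every monomial, and is zero.
\end{proof}

By a \emph{tensor module} we mean an action of $\bD$ on $E=A^n$ by operators $\phi(g)=c(g)g$, where $c(g)\in GL(n,A)$ and each Taylor coefficient of $c(g)$ is a continuous function of a finite jet of $g$. Formal vector fields are an example. Each $E_N=E/\m^NE$ is a continuous representation of some $\bD_r$ over a finite extension of $\Q_p$. By Proposition \ref{T}, a matrix $P$ over $\Z\Delta$ has a limiting rank
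\[\rk(P,E):=\lim_N\rk(P,E_N)=\tfrac1n\rank_{\mathcal E}\phi(P).\]

\begin{prop}\label{twist}
Let $\sigma$ be a continuous finite-dimensional representation of $\bD_r$ over a finite extension of $\Q_p$. Then $\lim_N\rk(P,E_N\otimes\sigma)=\rk(P,E)$.
\end{prop}
\begin{proof}
Let $e=\dim\sigma$. For $a\in S$ put $a^\sigma=(\sigma_{ij}\cdot a)\in M_e(S)$, which is well defined by Lemma \ref{mult}. This is obtained from (\ref{sum}) by replacing $g$ with $g\otimes\sigma(g)$. These operators form a representation and also satisfy (\ref{comm}), so $a\mapsto a^\sigma$ is a ring homomorphism.

We now use a form of the classical tensor identity. Define $\Theta\colon S^e\to S^e$ by $\Theta(v)_i=\sum_j\sigma_{ij}\cdot v_j$. It is bijective, the inverse being given by the matrix of functions $\sigma^{-1}$. If $\epsilon_j$ are the standard columns, then $\Theta(v)=\sum_jv_j^\sigma\epsilon_j$, and so $\Theta(av)=a^\sigma\Theta(v)$. Since $S$ is a domain, $a^\sigma$ is injective on $S^e$ for $a\neq0$.

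By Lemma \ref{S}, the ring $S$ has a skew field of left and right fractions $\mathcal F\subset\mathcal E$. Clearing denominators on the right shows that $a^\sigma$ is injective on $\mathcal F^e$, and hence invertible. So our homomorphism extends to $\mathcal F\to M_e(\mathcal F)$. By row and column reduction, $\rank_{\mathcal F}Q^\sigma=e\rank_{\mathcal F}Q$ for every matrix $Q$ over $S$. Ranks over $\mathcal F$ and over $\mathcal E$ agree. For $Q=\phi(P)$, the matrix $Q^\sigma$ gives the action of $P$ on $E\otimes\sigma$, and the claim follows from Proposition \ref{T}.
\end{proof}

\begin{cor}\label{same}
Any two tensor modules $E,E'$ satisfy $\rk(P,E)=\rk(P,E')$.
\end{cor}
\begin{proof}
The action of $P$ on $E_N\otimes E'_M$ is given by a fixed matrix over $T^{(2)}$. So $\rk(P,E_N\otimes E'_M)$ has a limit as $\min(N,M)\to\infty$. By Proposition \ref{twist}, its limit for fixed $M$ is $\rk(P,E)$ and its limit for fixed $N$ is $\rk(P,E')$. Both must equal the joint limit.
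\end{proof}

Let $P^*$ be obtained from $P$ by transposing and inverting the group elements, so that $\rk(P,V^*)=\rk(P^*,V)$.

\begin{cor}\label{dual}
Every tensor module $E$ and every matrix $P$ over $\Z\Delta$ satisfy $\rk(P^*,E)=\rk(P,E)$.
\end{cor}
\begin{proof}
The formal adjoint $x_i^\dagger=x_i$, $\xi_i^\dagger=-\xi_i$ is an isometric anti-involution of $W$ that preserves each $T_m$. It extends to $T$ and to $\mathcal E$. Combined with transposition it acts on matrices and preserves their ranks.

For $\gamma\in\bD$ and $u\in A$ we have $\gamma u=\gamma(u)\gamma$ in $T$, and hence $u\gamma^\dagger=\gamma^\dagger\gamma(u)$. So $\gamma^\dagger\gamma$ commutes with $A$, and it is multiplication by the series $\gamma^\dagger(1)$. Each coefficient of this series depends continuously on a finite jet of $\gamma$. Taking $\gamma=g^{-1}$, we see that
\[\phi'(g)=\phi(\gamma)^\dagger=\gamma^\dagger(1)\;g\big(c(\gamma)\big)^t\;g\]
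defines a tensor module $E'$. As $\phi(P^*)=\phi'(P)^\dagger$, we have $\rk(P^*,E)=\rk(P,E')$. Now apply Corollary \ref{same}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The matrix $P$ is defined over a finitely generated subgroup $\Lambda\subset\hG_n$. By Cassels' theorem \cite{Cas}, a finitely generated field of characteristic zero embeds in $\Q_p$ for infinitely many $p$, in such a way that finitely many given non-zero elements become units. So for some $p\geq5$ we may embed the linear parts of $\Lambda$ in $GL(n,\Z_p)$. The field generated by all Taylor coefficients of $\Lambda$ is countable, while $K$ is algebraically closed of uncountable transcendence degree. The embedding therefore extends to an embedding of this field in $K$. Ranks are unchanged, so we may work over $K$.

Let $\Delta\subset\Lambda$ be the kernel of the linear part modulo $p$, and put $F=\Lambda/\Delta$. This group is finite, so $\Delta$ is finitely generated. Formal diffeomorphisms with trivial linear part lie in $T$, and $GL(n,\Z_p)$ acts isometrically on each $T_m$. Hence $\Lambda$ normalises $T$, and we may form the crossed products
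\[T*F=T\otimes_{\Z\Delta}\Z\Lambda\ \subset\ \mathcal E*F.\]

We claim that $\mathcal E*F$ is simple Artinian. The map $\ini$ extends to a homomorphism from $\mathcal E^\times$ to the Abelian group $\F(x,\xi)^\times$, so it is invariant under inner automorphisms. If $g\in\Lambda\setminus\Delta$, then $\ini(gx_i)\neq x_i$ for some $i$. Thus $g$ acts on $\mathcal E$ by an outer automorphism. In a non-zero ideal of $\mathcal E*F$ take a non-zero element of minimal support, normalised to have coefficient $1$ at the identity. By minimality it commutes with $\mathcal E$, and by outerness it equals $1$. This proves the claim.

The ring $T*F$ acts on $A_N$. It also acts on $A_N\otimes K[F]$, with $T$ acting on the first factor and $\Lambda$ diagonally. By Proposition \ref{T}, both actions extend to homomorphisms from $\mathcal E*F$ to the corresponding rings $\mathcal U$. The actions of $P$ and $P^*$ on vector fields are given by matrices over $T*F$. Since $K[F]$ is self-dual, Lemma \ref{unique} yields
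\[\lim_N\rk(P,V_N)=\lim_N\rk(P,V_N\otimes K[F])\qquad\text{for }V_N=E_N\text{ and for }V_N=E_N^*.\]
Finally, $V\otimes K[F]$ is induced from the restriction of $V$ to $\Delta$. A choice of coset representatives therefore gives a matrix $\widetilde P$ over $\Z\Delta$, independent of $V$, with $\rk(P,V\otimes K[F])=\rk(\widetilde P,V)/|F|$. By Corollary \ref{dual}, applied to $\widetilde P$, the limits for $E_N$ and $E_N^*$ agree.
\end{proof}

\appendix
\section{Noetherian rings and $p$-adic measures}\label{app}
The first two lemmas are variants of standard facts. We give proofs because $K$ is neither complete nor discretely valued.

\begin{lem}\label{noeth}
Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_p$. Let $R=\bigoplus_{m\geq0}R_m$ be a graded $\mathcal O$-algebra whose components are torsion-free and $p$-adically complete. If $\F\otimes_{\mathcal O}R$ is Noetherian, then so is $K\otimes_{\mathcal O}R$.
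\end{lem}
\begin{proof}
By passing to top components, it suffices to treat a graded left ideal $I$. Right ideals are handled in the same way. Choose integral homogeneous elements $a_1,\dots,a_l\in I$ whose reductions generate the reduction of $I\cap(\mathcal O_K\otimes R)$. Let $a\in I$ be integral and homogeneous. Then $a$ and the $a_i$ are defined over a finite extension $\mathcal O'$ of $\mathcal O$, with uniformiser $\varpi$. The reduction of $a$ is a combination of those of the $a_i$ over $\F$, and hence over the residue field of $\mathcal O'$. So $a=\sum c_ia_i+\varpi a'$ over $\mathcal O'$, with the $c_i$ homogeneous and with $a'\in I$ of the same degree as $a$. Iterating and using completeness, we find that $a$ lies in the left ideal generated by the $a_i$.
\end{proof}

\begin{lem}\label{lazard}
If $H$ is a compact $p$-adic Lie group, then $\F\otimes\F_p[[H]]$ is Noetherian.
\end{lem}
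\begin{proof}
We may pass to an open uniform subgroup. The graded ring of $\F_p[[H]]$ for the augmentation filtration is then a polynomial ring in finitely many variables (\cite{DDMS}, Theorem 7.24). So a one-sided ideal of $\F\otimes\F_p[[H]]$ contains finitely many elements whose leading forms generate all its leading forms. Any further element of the ideal is defined, together with these, over a finite field $\F_q$. It is a combination of them by successive approximation in the complete ring $\F_q[[H]]$.
\end{proof}

\begin{lem}\label{indep}
Let $X$ be a compact set of polynomial maps $q=q_1+\dots+q_r$ in $n$ variables over a finite extension of $\Q_p$, where $q_j$ is homogeneous of degree $j$. Let $\nu_{\alpha\beta}$, for $|\alpha|\geq(r+\frac12)|\beta|$, be measures on $X$ such that
\begin{equation}\label{exp}
\sum x^\alpha\eta^\beta\int e^{\langle q(x),\eta\rangle}\,d\nu_{\alpha\beta}(q)=0
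\end{equation}
in $K[[x,\eta]]$. Then all $\nu_{\alpha\beta}$ vanish.
\end{lem}
\begin{proof}
We first assume that the sum is finite, in which case no condition on the exponents is needed. Let $L$ be a finite extension of $\Q_p$ containing all coefficients and all values of the measures. Let $\widehat L$ be the completion of $L(t_1,\dots,t_n)$ for the Gauss norm. The map $q\mapsto q(t)$ identifies $X$ with a compact set $Y\subset\widehat L^n$. Consider the $\widehat L$-valued measures $\nu_\beta=\sum_\alpha t^\alpha\nu_{\alpha\beta}$ on $Y$. The coefficient of each $\eta^\gamma$ in (\ref{exp}) is a polynomial identity in $x$. Substituting $x=t$ gives
\begin{equation}\label{poly}
\sum_\beta\int_Y\partial^\beta\Phi\,d\nu_\beta=0
\end{equation}
for $\Phi=y^\gamma/\gamma!$, and hence for all $\Phi\in\widehat L[y]$.

Let $Z\subset Y$ be open and closed. Polynomials are uniformly dense in the continuous $\widehat L$-valued functions on $Y$ \cite{Kap}, so there is a polynomial $\chi_0$ with $|\chi_0-1_Z|\leq\frac12$ on $Y$. For some $\varepsilon>0$ and all $y\in Y$, the Taylor expansion of $\chi_0-1_Z(y)$ about $y$ then has Gauss norm at most $\frac12$ at radius $\varepsilon$. Put $\chi_{i+1}=3\chi_i^2-2\chi_i^3$. Since also $1-\chi_{i+1}=(1-\chi_i)^2(1+2\chi_i)$, each step squares this bound. Therefore $\partial^\beta(\chi_i\Phi)\to1_Z\,\partial^\beta\Phi$ uniformly on $Y$, and (\ref{poly}) holds with $Z$ in place of $Y$. If $\beta$ were minimal with $\nu_\beta\neq0$, then $\Phi=y^\beta$ would give $\nu_\beta(Z)=0$ for all $Z$. So all $\nu_\beta$ vanish. The $t^\alpha$ are independent over $L$, so all $\nu_{\alpha\beta}$ vanish too.

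In general let $f_i(q_i)$ be indicator functions of open and closed sets. We show by induction on $j=1,\dots,r+1$ that
\[\sum x^\alpha\eta^\beta\int e^{\langle q_j+\dots+q_r,\eta\rangle}f_1(q_1)\cdots f_{j-1}(q_{j-1})\,d\nu_{\alpha\beta}=0.\]
For $j=1$ this is (\ref{exp}). Given the identity for $j\leq r$, expand $e^{\langle q_{j+1}+\dots+q_r,\eta\rangle}$ and push forward along $q\mapsto q_j$. The result has the form
\[\sum x^\alpha\eta^\beta\int e^{\langle q_j,\eta\rangle}\,d\nu'_{\alpha\beta}(q_j)=0,\qquad|\alpha|\geq(j+\tfrac12)|\beta|.\]
For the grading by $|\alpha|-j|\beta|$ the exponential has degree zero, and only finitely many pairs $(\alpha,\beta)$ occur in each degree. By the finite case, all $\nu'_{\alpha\beta}$ vanish. In particular $\sum x^\alpha\eta^\beta\int f_j\,d\nu'_{\alpha\beta}=0$, which is the identity for $j+1$. For $j=r+1$ we obtain $\int f_1\cdots f_r\,d\nu_{\alpha\beta}=0$ for all choices of the $f_i$, and so $\nu_{\alpha\beta}=0$.
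\end{proof}

\end{document}
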